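\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ell}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\esup}{\operatorname*{sup^{\ast}}}

\title[Strong conceptual completeness for continuous logic]{Strong conceptual completeness for positive, geometric and infinitary continuous logic}
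\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the definable functors on categories of metric structures. More precisely, we
\begin{enumerate}
\item prove Makkai duality for every class of metric structures closed under ultraproducts, with all homomorphisms as morphisms, and deduce conceptual completeness for positive continuous logic,
\item extend the definability theorem to arbitrary classes and to non-invertible comparison maps, which gives a metric form of Lurie's theorem,
\item show that the coherence axiom for iterated ultraproducts cannot be omitted, and
\item prove that Borel functors on separable structures are induced by interpretations in continuous $\Ell_{\omega_1\omega}$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

The conceptual completeness theorem of Makkai and Reyes \cite{MR} says that an interpretation between coherent theories is a bi-interpretation as soon as it induces an equivalence between their categories of models. The morphisms here are all homomorphisms; elementary maps are the special case obtained by naming every formula. That theorem starts from an interpretation, and Makkai \cite{Makkai} later showed how to produce one: a functor from models to sets is an imaginary sort exactly when it commutes coherently with ultraproducts. This is \emph{strong} conceptual completeness.

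Lurie \cite{Lurie} reduced the coherence conditions to a short list. He also classified the \emph{left} ultrafunctors, whose comparison maps with ultraproducts need not be invertible. Saadia \cite{Saadia}, Hamad \cite{Hamad2}, and van Gool, Marqu\`es and Tarantino \cite{GMT} extended his theorem to classes of models which are not closed under ultraproducts. A parallel result for $\Ell_{\omega_1\omega}$, with Borel measurability in place of ultraproducts, is due to Harrison-Trainor, Miller and Montalb\'an \cite{HMM} and Chen \cite{Chen1}.

Less is known for metric structures. Albert and Hart \cite[Section 7]{AH} proved that if an interpretation of a metric theory $T$ in $T'$ induces an equivalence of categories of models, then $T'$ is interpreted in $T^\eq$. Albert's thesis \cite{Albert} contains a version of Makkai's theorem for first order continuous logic, and Ben Yaacov \cite{BY} reconstructs a countable metric theory from a topological groupoid. These results concern full first order logic, whose morphisms are elementary maps. The usual categories of analysis, such as Banach spaces with contractions or C$^*$-algebras with $*$-homomorphisms, have many more morphisms. Hamad \cite{Hamad1} studied their ultraproduct structure and showed that their set-valued left ultrafunctors are often all constant, so the discrete theorems cannot recover them. To our knowledge no conceptual completeness theorem was available for these categories. The infinitary metric case was raised as a question by Chen \cite[Section 1.3]{Chen2}.

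We prove metric counterparts of all these classical theorems, using one notion of definable metric space, introduced in Section \ref{sec:pres}. First, Theorem \ref{thm:geometric} shows that on an arbitrary class of metric structures, every left ultrafunctor (suitably defined when the class lacks ultraproducts) is presented by infima of positive formulas. Second, our main result, Theorem \ref{thm:main}, shows that on any class closed under ultraproducts the ultrafunctors are exactly the positive imaginaries. There is no restriction on the size of the language, and the class need not be elementary. Corollary \ref{cor:duality} derives Makkai duality and conceptual completeness in this generality. The theorem of Albert and Hart is the special case of elementary maps. In that case Corollary \ref{cor:eq} identifies the ultrafunctors with $T^\eq$; this corollary should be regarded as a version of Albert's result with Lurie's axioms. Third, Theorem \ref{thm:example} shows that the main theorem fails without the axiom on iterated ultraproducts. Finally, Theorem \ref{thm:borel} gives the definability theorem that Chen asked for, although we do not construct the syntactic category which is also proposed in \cite{Chen2}.

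Several ideas are borrowed. Supports go back to Makkai. Section \ref{sec:geometric} adapts Barr's description of topologies by ultrafilter convergence \cite{Barr}, in the spirit of the \'etale spaces of \cite{GMT}. Compact ordered spaces were used in categorical logic by Marqu\`es \cite{Marques}, and coding points by approximate distance functions is close to \cite[Section 2]{BY}. Section \ref{sec:borel} combines the generic enumerations of \cite{HMM} with the metric Vaught transforms of \cite{BDNT,CL}.

\section{Metric Structures and Homomorphisms}

\subsection*{Positive Formulas}

We follow \cite{BBHU} for continuous logic. Fix a many-sorted metric language $\Ell$ of any cardinality, with metrics and relations valued in $[0,1]$. The sorts of a structure are complete and non-empty. We assume that $\Ell$ has a sort $\two$, always interpreted as two named points at distance $1$; adding it does not change any category below. From now on a \emph{sort} is a finite or countable product of basic sorts, with the metric $\sup_n 2^{-n}d(x_n,y_n)$. Infima of empty sets are $1$, and $s\dm t=\max\{s-t,0\}$.

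A \emph{homomorphism} $h:M\to N$ commutes with the function symbols and satisfies $R^N(ha)\le R^M(a)$ for every relation symbol, including the metrics. \emph{Positive formulas} are built from atomic ones using $\inf$ and continuous connectives $[0,1]^n\to[0,1]$ which are non-decreasing in each variable. Homomorphisms do not increase their values.

Let $\K$ be a class of $\Ell$-structures, viewed as a category with all homomorphisms. A \emph{definable predicate} on a sort is a limit of positive formulas which is uniform over $\K$. A \emph{geometric predicate} is the infimum of a set of positive formulas. Definable predicates are geometric, since we may add the error to each approximation. If every formula of a theory $T$ is named by a relation symbol, then the homomorphisms between models of $T$ are the elementary maps, and definable predicates have their usual meaning. We write $\Mod(T)$ for this category.

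\subsection*{Ultraproducts}

Let $\Met$ be the category of complete, possibly empty, metric spaces of diameter at most $1$, with $1$-Lipschitz maps. For an ultrafilter $U$ on $I$ we write $[a_i]$ for elements of an ultraproduct $\prod_U N_i$. Families need only be defined for \emph{most} $i$, that is, on a member of $U$. Ultraproducts of complete spaces are complete, and sorts commute with ultraproducts. An ultrafilter on a directed set is \emph{fine} if it contains all the sets $\{j:j\ge i\}$.

If $r:J\to I$ carries an ultrafilter $V$ to $U$, the \emph{reindexing map}
\[
r^*:\prod_U N_i\to\prod_V N_{r(j)},\qquad [a_i]\mapsto[a_{r(j)}],
\]
is elementary. When $I$ is a point this is the diagonal $\Delta:N\to N^V$. Given ultrafilters $V_i$ on sets $J_i$, the ultrafilter $\sum_U V_i$ on $\coprod_i J_i$ consists of the sets whose trace on $J_i$ is in $V_i$ for most $i$. We identify $\prod_U\prod_{V_i}N_{ij}$ with $\prod_{\sum_U V_i}N_{ij}$.

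We use the following standard fact. If tuples $a$ in $M$ and $b$ in $N$, of any length, have the same complete type, then there is an elementary map $h$ from $M$ into an ultrapower of $N$ with $ha=\Delta b$.

\section{Ultrafunctors and Ultrasheaves}

\begin{definition}\label{def:ultra}
Suppose that $\K$ is closed under ultraproducts. A \emph{left ultrafunctor} is a functor $X:\K\to\Met$ together with morphisms
\[
\sigma_U:X\Big(\prod_U N_i\Big)\to\prod_U X(N_i),
\]
natural in the family $(N_i)$, such that
\begin{enumerate}
\item[(U1)] $\sigma_U$ is the identity when the index set is a point,
\item[(U2)] $\sigma_V\circ X(r^*)=r^*\circ\sigma_U$ for every reindexing, and
\item[(U3)] $\sigma_{\sum_U V_i}=(\prod_U\sigma_{V_i})\circ\sigma_U$.
\end{enumerate}
It is an \emph{ultrafunctor} if every $\sigma_U$ is a surjective isometry.
\end{definition}

This restates \cite[Definition 1.4.1]{Lurie}: the Fubini maps used there are reindexing maps into iterated ultraproducts, and they include all reindexings and the identification above. The next definition, modelled on \cite{Saadia,Hamad2,GMT}, makes sense for any class.

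\begin{definition}
An \emph{ultrasheaf} $X$ on $\K$ assigns to each $M\in\K$ an object $X(M)$ of $\Met$, and to each homomorphism $h:M\to\prod_U N_i$ with $M,N_i\in\K$ a morphism $X[h]:X(M)\to\prod_U X(N_i)$, such that
\begin{enumerate}
\item[(S1)] $X[\mathrm{id}_M]$ is the identity, the index set being a point,
\item[(S2)] $X[r^*h]=r^*X[h]$, and
\item[(S3)] $X[(\prod_U g_i)\circ h]=(\prod_U X[g_i])\circ X[h]$ for all $g_i:N_i\to\prod_{V_i}N_{ij}$.
\end{enumerate}
A \emph{morphism} $f:X\to Y$ is a family of maps $X(M)\to Y(M)$ such that $X[h]\xi=[\eta_i]$ implies $Y[h]f\xi=[f\eta_i]$. By an isomorphism we always mean an isometric one.
\end{definition}

By (S1) and (S2), $X[\Delta]=\Delta$. When $\K$ is closed under ultraproducts, ultrasheaves are the same as left ultrafunctors. In one direction put $X[h]=\sigma_U\circ X(h)$. In the other, use one-point index sets to define the functor and put $\sigma_U=X[\mathrm{id}_{\prod_U N_i}]$. Sorts are ultrasheaves. Finite products, with the maximum metric, preserve ultrasheaves and ultrafunctors.

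\subsection*{Points and Predicates}

A \emph{point} of $X$ is a pair $t=(M,\xi)$ with $M\in\K$ and $\xi\in X(M)$. For points $t_i=(N_i,\eta_i)$ we write $t\lto(t_i)_U$ if some $h:M\to\prod_U N_i$ has $X[h]\xi=[\eta_i]$. The axioms give three rules:
\begin{itemize}
\item $t\lto(t)_U$ for every constant family;
\item if $t\lto(t_i)_U$, then $t\lto(t_{r(j)})_V$ for every reindexing;
\item if $t\lto(t_i)_U$ and $t_i\lto(t_{ij})_{V_i}$ for most $i$, then $t\lto(t_{ij})_{\sum_U V_i}$.
\end{itemize}
If $X$ is an ultrafunctor, we put $\prod_U t_i=(\prod_U N_i,\sigma_U^{-1}[\eta_i])$.

\begin{definition}
A class $O$ of points is \emph{open} if $t\in O$ and $t\lto(t_i)_U$ imply $t_i\in O$ for most $i$. A \emph{predicate} on $X$ is a $[0,1]$-valued function $R$ on its points. It is \emph{semicontinuous} if $t\lto(t_i)_U$ implies $\lim_U R(t_i)\le R(t)$. If $X$ is an ultrafunctor, $R$ is \emph{continuous} if it does not increase along homomorphisms and $R(\prod_U t_i)=\lim_U R(t_i)$ always holds.
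\end{definition}

Continuous predicates are semicontinuous. The metric is a semicontinuous predicate on $X\times X$, and is continuous when $X$ is an ultrafunctor. Both kinds of predicate are closed under dummy variables, non-decreasing continuous connectives, uniform limits, and infima over a factor of a product. For infima of continuous predicates, choose approximate minimizers in each $N_i$ and use the surjectivity of $\sigma_U$.

The following is a version of the usual preservation theorem for positive formulas.

\begin{lemma}\label{lem:pres}
Every semicontinuous predicate $R$ on a sort is geometric. If $\K$ is closed under ultraproducts and $R$ is continuous, then $R$ is definable.
\end{lemma}

\begin{proof}
Let $\Phi$ be the set of positive formulas $\varphi(x)$ with $\varphi\ge R$ throughout $\K$. Suppose $R(M,a)<r\le1$. Take a variable $y_c$ for each $c\in M$. For an atomic formula $\theta(x,y)$, let $\theta^*$ be its value at $x=a$, $y_c=c$. For a pair $i=(\Theta,m)$, where $\Theta$ is a finite non-empty set of such formulas and $m\ge1$, put
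\[
\psi_i(x)=\inf_y\min\Big\{1,\ m\max_{\theta\in\Theta}\big(\theta(x,y)\dm\theta^*\big)\Big\}.
\]
This positive formula vanishes at $a$.

Suppose that for every $i$ there is a point $(N_i,b_i)$ with $\psi_i(b_i)<1$ and $R(N_i,b_i)\ge r$. Let $c_i\in N_i$ be the witness for $y_c$, chosen arbitrarily if $y_c$ does not occur. For a fine ultrafilter $U$ on the pairs $i$, the map $c\mapsto[c_i]$ is a homomorphism sending $a$ to $[b_i]$. Semicontinuity gives $R(M,a)\ge r$, a contradiction. Hence for some $i$ the condition $\psi_i<1$ implies $R<r$. Then $\max\{r,\psi_i\}$ lies in $\Phi$ and takes the value $r$ at $a$. Since also $1\in\Phi$, we have $R=\inf\Phi$.

Now let $R$ be continuous. The set $\Phi$ is closed under $\min$, so it is directed downwards. If every $\varphi\in\Phi$ exceeded $R$ by $\varepsilon$ at some point $t_\varphi$, then at a fine ultraproduct of the $t_\varphi$ every member of $\Phi$ would exceed $R$ by $\varepsilon$. This contradicts $R=\inf\Phi$.
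\end{proof}

\section{Presentations and Imaginaries}\label{sec:pres}

The construction of $T^\eq$ uses suprema and absolute values, which are not positive. We replace it by a metric form of the quotient by a partial equivalence relation.

\subsection*{Gauges}

\begin{definition}
A \emph{gauge} on a set $G$ is a symmetric function $\rho:G\times G\to[0,1]$ which satisfies the triangle inequality and the following condition: if $\rho(a,a)<r\le1$ and $\varepsilon>0$, there is $b$ with $\rho(a,b)<r$ and $\rho(b,b)<\varepsilon$.
\end{definition}

We do not require $\rho(a,a)=0$. Let $\widehat G$ be the space of sequences $(a_n)$ with $\lim_{n,m}\rho(a_n,a_m)=0$, with distance $\lim_n\rho(a_n,b_n)$, modulo distance zero. If $(b_n)$ represents $\xi$, put $\rho(a,\xi)=\lim_n\rho(a,b_n)$. The triangle inequality shows that $F(a,\xi)=\rho(a,\xi)$ satisfies
\begin{equation}\label{eq:coding}
\begin{gathered}
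|F(a,\xi)-F(a,\xi')|\le d(\xi,\xi')\le F(a,\xi)+F(a,\xi'),\\
\inf_a F(a,\xi)=0,
\end{gathered}
\end{equation}
and that
\begin{equation}\label{eq:close}
|\rho(a,a')-d(\xi,\xi')|\le F(a,\xi)+F(a',\xi').
\end{equation}
In particular $(a_n)$ represents $\xi$ if and only if $\rho(a_n,\xi)\to0$, and $\widehat G$ is complete. Iterating the last condition in the definition with summable errors gives
\begin{equation}\label{eq:exist}
\rho(a,a)<r\le1\quad\Longrightarrow\quad\rho(a,\xi)<r\ \text{ for some }\xi\in\widehat G.
\end{equation}

A function $F:G\times Y\to[0,1]$ satisfying \eqref{eq:coding}, where $Y\in\Met$, is called a \emph{coding} of $Y$.

\begin{lemma}\label{lem:coding}
If $F$ is a coding of $Y$, then
\[
\rho(a,b)=\inf_{\zeta\in Y}\min\{1,F(a,\zeta)+F(b,\zeta)\}
\]
is a gauge, and there is a surjective isometry $Y\to\widehat G$ under which $F(a,\eta)=\rho(a,\eta)$.
\end{lemma}

\begin{proof}
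The triangle inequality follows from
\[
F(c,\zeta)\le d(\zeta,\zeta')+F(c,\zeta')\le F(b,\zeta)+F(b,\zeta')+F(c,\zeta')
\]
on adding $F(a,\zeta)$. If $\rho(a,a)<r\le 1$, choose $\zeta$ with $2F(a,\zeta)<r$ and then $b$ with $F(b,\zeta)$ small. This shows that $\rho$ is a gauge.

For all $\zeta$ and $\eta$,
\[
F(a,\zeta)+F(b,\zeta)\ge F(a,\zeta)+d(\zeta,\eta)-F(b,\eta)\ge F(a,\eta)-F(b,\eta).
\]
Hence $|\rho(a,b)-F(a,\eta)|\le F(b,\eta)$, and together with \eqref{eq:coding} this gives \eqref{eq:close} for $Y$. Sending $\eta$ to any sequence with $F(b_n,\eta)\to0$ is therefore a well-defined isometry, with $\rho(a,\eta)=F(a,\eta)$. Given $(b_n)$ representing a point of $\widehat G$, choose $\eta_n$ with $F(b_n,\eta_n)\to0$ for large $n$. By \eqref{eq:close} these form a Cauchy sequence, and its limit is sent to the given point.
\end{proof}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$. Every uniformly equicontinuous family of $[0,1]$-valued functions obeys a modulus. If $R:\widehat G\to[0,1]$ obeys $\omega$, put
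\[
R^\flat(a)=\inf_{\zeta}\min\{1,\omega(\rho(a,\zeta))+R(\zeta)\}.
\]
Since $\omega$ is subadditive and $d(\xi,\zeta)\le\rho(a,\xi)+\rho(a,\zeta)$, we have
\begin{equation}\label{eq:flat}
|R^\flat(a)-R(\xi)|\le\omega(\rho(a,\xi)).
\end{equation}
Thus $R^\flat$ \emph{represents} $R$, meaning that $R^\flat(a_n)\to R(\xi)$ whenever $(a_n)$ represents $\xi$.

\subsection*{Definable Gauges}

\begin{definition}
A \emph{presentation} over $\K$ is a set-indexed family of sorts $S_\alpha$, with geometric predicates $\rho_{\alpha\beta}$ on $S_\alpha\times S_\beta$ which define a gauge $\rho$ on $G(M)=\coprod_\alpha S_\alpha(M)$ for every $M\in\K$. We write $X_\rho(M)=\widehat{G(M)}$. An \emph{imaginary} is a presentation with one sort in which $\rho$ is a definable predicate.

A predicate on an imaginary is \emph{definable} if it is represented by a definable predicate on the sort. A map $f$ between imaginaries is \emph{definable} if $d(f\xi,\eta)$ is definable on their product, which is presented by the maximum of the two gauges.
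\end{definition}

\begin{proposition}\label{prop:sound}
For a presentation $\rho$, there is exactly one ultrasheaf structure on $X_\rho$ which makes $\rho(a,\xi)$ semicontinuous on each $S_\alpha\times X_\rho$. If $\K$ is closed under ultraproducts and $\rho$ is an imaginary, then $X_\rho$ is an ultrafunctor and $\rho(a,\xi)$ is continuous.
\end{proposition}

\begin{proof}
Fix $h:M\to\prod_U N_i$, and let $[a^i]$ denote any representative of $ha$. As $\rho$ is geometric, $\lim_U\rho(a^i,b^i)\le\rho(a,b)$. Given $\xi$, we need $X_\rho[h]\xi=[\eta_i]$ to satisfy
\begin{equation}\label{eq:lift}
\lim_U\rho(a^i,\eta_i)\le\rho(a,\xi)\qquad\text{for all }a\in G(M).
\end{equation}
Choose $b_n$ with $\rho(b_n,\xi)<2^{-n-1}$, so that $\rho(b_n,b_n)<2^{-n}$. By \eqref{eq:exist}, for most $i$ there is $\eta^i_n$ with $\rho(b^i_n,\eta_n^i)<2^{-n}$. By \eqref{eq:close} the elements $[\eta^i_n]$ form a Cauchy sequence. Let $[\eta_i]$ be its limit. The left side of \eqref{eq:lift} is at most
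\[
\rho(a,b_n)+2^{-n}+d([\eta^i_n],[\eta_i]),
\]
which tends to $\rho(a,\xi)$.

If $[\eta_i]$ and $[\eta'_i]$ satisfy \eqref{eq:lift} for $\xi$ and $\xi'$, even for just one common choice of representatives, then
\[
\lim_U d(\eta_i,\eta_i')\le\inf_a\big(\rho(a,\xi)+\rho(a,\xi')\big)\le d(\xi,\xi').
\]
So the solution is unique and is $1$-Lipschitz in $\xi$. The condition \eqref{eq:lift} is preserved by reindexing and composition, so uniqueness gives (S1)--(S3).

Now let $\rho$ be an imaginary and $h$ the identity of $\prod_U N_i$. By \L o\'s's theorem,
\[
\rho(a,b_n)=\lim_U\rho(a^i,b_n^i)\le\lim_U\rho(a^i,\eta_i)+\rho(b_n,\xi),
\]
so \eqref{eq:lift} is an equality. Together with \eqref{eq:close}, \L o\'s's theorem also shows that $\sigma_U$ is isometric. Finally, given any $[\eta_i]$, choose $b^i_n$ with $\rho(b_n^i,\eta_i)<2^{-n}$. The elements $b_n=[b^i_n]$ represent a point $\xi$, and $d(\sigma_U\xi,[\eta_i])\le\rho(b_n,\xi)+2^{-n}\to0$.
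\end{proof}

\begin{corollary}\label{cor:criterion}
Let $X$ be an ultrasheaf, and let $F_\alpha$ be semicontinuous predicates on $S_\alpha\times X$ which together code $X(M)$ for every $M\in\K$. Then $X\cong X_\rho$ for a presentation $\rho$. If $X$ is an ultrafunctor and the family consists of one continuous predicate, then $\rho$ is an imaginary.
\end{corollary}

\begin{proof}
The gauge of Lemma \ref{lem:coding} is semicontinuous, respectively continuous. Apply Lemma \ref{lem:pres} and the uniqueness in Proposition \ref{prop:sound}.
\end{proof}

\section{Conceptual completeness: geometric version}\label{sec:geometric}

In this section $\K$ is an arbitrary class and $X$ is an ultrasheaf on it. We shall cover $X$ by open relations which are functions up to a small error, and use them as a coding. Fix a \emph{set} $\K_0\subseteq\K$ in whose members are realized all complete types of countable tuples that are realized in members of $\K$.

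\begin{lemma}\label{lem:support}
Every point $(M,\xi)$ has a \emph{support}: a countable tuple $a$ in $M$ such that $X[g]\xi=X[h]\xi$ whenever $g,h:M\to\prod_U N_i$ agree on $a$.
\end{lemma}

\begin{proof}
It suffices to find, for each $\varepsilon>0$, a finite set which works up to $\varepsilon$. If there is none, then for every finite $A\subseteq M$ choose $g_A,h_A$ with a common target which agree on $A$ and satisfy $d(X[g_A]\xi,X[h_A]\xi)>\varepsilon$. Let $D$ be a fine ultrafilter on the finite subsets. Then $(\prod_D g_A)\Delta=(\prod_D h_A)\Delta$. By (S3), $\lim_D d(X[g_A]\xi,X[h_A]\xi)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:return}
Given $N\in\K$ and $\eta,\eta'\in X(N)$, there are $N_0\in\K_0$, $h:N\to N_0^U$ and $g:N_0\to N^V$ such that $X[g]^U\circ X[h]$ sends $\eta$ and $\eta'$ to their diagonal images.
\end{lemma}

\begin{proof}
Let $c$ contain supports of both points, and realize its type by $c_0$ in $N_0\in\K_0$. Choose $h$ and $g$ with $hc=\Delta c_0$ and $gc_0=\Delta c$. Then $g^Uh$ agrees with the diagonal on $c$, and we conclude by (S3).
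\end{proof}

\begin{definition}
An \emph{$\varepsilon$-chart} is an open class $O$ of points of $S\times X$, for some sort $S$, such that $d(\eta,\eta')\le\varepsilon$ whenever $(N,b,\eta)$ and $(N,b,\eta')$ are in $O$.
\end{definition}

\begin{proposition}\label{prop:chart}
For every point $(M,\xi)$ and $\varepsilon>0$, some $\varepsilon$-chart contains a point $(M,a,\xi)$.
\end{proposition}

\begin{proof}
Let $a\in S(M)$ be a support of $\xi$, and put $t=(M,a,\xi)$. Let $P$ be the set of points of $S\times X$ whose structure lies in $\K_0$. For $C\subseteq P$, let $\overline C$ be the class of points $s$ of $S\times X$ such that $s\lto(s_i)_U$ for some family in $C$. The three rules for $\lto$ show that $C\subseteq\overline C$, that $\overline{C\cup C'}=\overline C\cup\overline{C'}$, and that the complement of $\overline C$ is open. Therefore
\[
\mathcal F=\{A\subseteq P:t\notin\overline{P\setminus A}\}
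\]
contains $P$ and is closed under finite intersections.

We claim that some $A\in\mathcal F$ contains no pair $(N,b,\eta)$, $(N,b,\eta')$ with $d(\eta,\eta')>\varepsilon$. Otherwise choose such a pair
\[
p_A=(N_A,b_A,\eta_A),\qquad p'_A=(N_A,b_A,\eta_A')
\]
in every $A\in\mathcal F$. Let $U$ be a fine ultrafilter on $\mathcal F$, ordered by reverse inclusion.

For $B\in U$, put $C=\{p_A:A\in B\}$. Then $t\in\overline C$. If not, $P\setminus C$ would be in $\mathcal F$, so some $A\in B$ would be contained in $P\setminus C$, although $p_A\in A\cap C$. Hence $t\lto(p_{r_B(j)})_{V_B}$ for some map $r_B:J_B\to B$ and ultrafilter $V_B$ on $J_B$. Let $D$ be a fine ultrafilter on $U$, again ordered by reverse inclusion. Composing with $t\lto(t)_D$ gives
\[
t\lto(p_{r(j)})_V,\qquad\text{where }V=\sum\nolimits_D V_B\ \text{ and }\ r=\coprod r_B.
\]
Since $D$ is fine, $r$ carries $V$ to $U$. In the same way $t\lto(p'_{r'(j')})_{V'}$, where $r'$ carries $V'$ to $U$.

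For $E\in V$ and $E'\in V'$ the set $r(E)\cap r'(E')$ lies in $U$, so it is non-empty. Consequently $\{(j,j'):r(j)=r'(j')\}$ carries an ultrafilter $W$ projecting to both $V$ and $V'$ (compare \cite[Proposition 39]{Garner}). Reindexing to $W$ gives two homomorphisms $M\to\prod_W N_{r(j)}$. Both send $a$ to $[b_{r(j)}]$, while they send $\xi$ to $[\eta_{r(j)}]$ and $[\eta'_{r(j)}]$, which are at distance at least $\varepsilon$. This contradicts the choice of $a$ and proves the claim.

For $A$ as in the claim, let $O$ be the complement of $\overline{P\setminus A}$. It is open, it contains $t$, and $O\cap P\subseteq A$. Suppose $(N,b,\eta),(N,b,\eta')\in O$, and take $h,g$ from Lemma \ref{lem:return}. Write $hb=[b_i]$, $X[h]\eta=[\eta_i]$ and $X[h]\eta'=[\eta_i']$. By openness, $(N_0,b_i,\eta_i)$ and $(N_0,b_i,\eta_i')$ lie in $A$ for most $i$. As $X[g]$ is $1$-Lipschitz, $d(\eta,\eta')\le\lim_U d(\eta_i,\eta_i')\le\varepsilon$.
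\end{proof}

\begin{theorem}\label{thm:geometric}
Let $\K$ be any class of metric structures. The ultrasheaves on $\K$ are, up to isomorphism, exactly the $X_\rho$ for presentations $\rho$ over $\K$. Every semicontinuous predicate on $X_\rho$ which obeys a modulus is represented by geometric predicates.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{prop:sound}. For the other, choose a $2^{-n}$-chart as in Proposition \ref{prop:chart} for each $n$ and each point of $X$ over $\K_0$. This gives a set-indexed family of $\varepsilon_\alpha$-charts $O_\alpha$. Put
\[
F_\alpha(N,b,\eta)=\min\big\{1,\ \varepsilon_\alpha+\inf\{d(\eta,\zeta):(N,b,\zeta)\in O_\alpha\}\big\}.
\]
This is semicontinuous because $O_\alpha$ is open and the maps $X[h]$ are $1$-Lipschitz. The definition of a chart gives the first line of \eqref{eq:coding}.

For the second line, fix $(N,\eta)$ and $\varepsilon=2^{-n}$, and take $h,g$ from Lemma \ref{lem:return}. Write $X[h]\eta=[\eta_i]$ and $X[g]\eta_i=[\eta_{ij}]$. Since $\lim_U\lim_V d(\eta_{ij},\eta)=0$, we may fix $i$ with $\lim_V d(\eta_{ij},\eta)<\varepsilon$. Some chosen $\varepsilon$-chart $O_\alpha$ contains a point $(N_0,a,\eta_i)$. If $ga=[b_j]$, then $(N,b_j,\eta_{ij})\in O_\alpha$ for most $j$, and so $F_\alpha(N,b_j,\eta)<2\varepsilon$ for most $j$. Now Corollary \ref{cor:criterion} applies.

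For the last assertion, $R^\flat$ is semicontinuous, hence geometric by Lemma \ref{lem:pres}, and it represents $R$ by \eqref{eq:flat}.
\end{proof}

Applied to $d(f\xi,\eta)$, the last assertion shows that Lipschitz morphisms of ultrasheaves are also given by geometric predicates.

\section{Conceptual completeness: finitary version}

In this section $\K$ is closed under ultraproducts. To obtain imaginaries we must replace charts by continuous predicates. The tool is Nachbin's form of Urysohn's lemma \cite[Chapter I]{Nachbin}:

\begin{quote}
Let $W$ be a compact Hausdorff space with a preorder whose graph is closed. Let $A$ and $B$ be disjoint closed sets, with $A$ upward closed and $B$ downward closed. Then some continuous order-reversing function $W\to[0,1]$ is $0$ on $A$ and $1$ on $B$.
\end{quote}

The version for preorders follows from the one for partial orders by passing to the quotient, which is a compact ordered space.

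\subsection*{A Compact Space of Points}

Let $Y$ be an ultrafunctor. For points of $Y$, write $s\le t$ if $s\lto(t)_V$ for some constant family. This is a preorder. Write $s\approx t$ if $s\le t\le s$. Open classes are upward closed, and semicontinuous predicates are order-reversing. Let $P$ be the set of points of $Y$ over $\K_0$, and for $U$ in the space $\beta P$ of ultrafilters on $P$ put $t_U=\prod_U p$.

\begin{lemma}\label{lem:order}\mbox{}
\begin{enumerate}
\item $\prod_U t_i\lto(t_i)_U$, and $s\lto(t_i)_U$ implies $s\le\prod_U t_i$.
\item If $e:M\to N$ is elementary, then $(M,\xi)\approx(N,Y(e)\xi)$. In particular, $\prod_U t_i\approx\prod_V t_{r(j)}$ for every reindexing.
\item If $s_i\le t_i$ for all $i$, then $\prod_U s_i\le\prod_U t_i$.
\item $\prod_W t_{U_j}\approx t_{\lim_W U_j}$ for every family $(U_j)$ in $\beta P$.
\item Every point is equivalent under $\approx$ to some $t_U$.
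\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from $Y[h]=\sigma_U Y(h)$. In (2), $e$ witnesses one inequality, and a map $g:N\to M^V$ with $ge=\Delta$ witnesses the other. The statement on reindexing uses (U2).

For (3), suppose $s_i\lto(t_i)_{V_i}$. Composition gives $\prod_U s_i\lto(t_i)_{\sum_U V_i}$, and we apply (1) and (2). For (4), axiom (U3) identifies the left side with the ultraproduct over $\sum_W U_j$, and the projection to $P$ carries this ultrafilter to $\lim_W U_j$. For (5), take an elementary $e:N\to N_0^V$ with $N_0\in\K_0$, and write $Y[e]\eta=[\eta_i]$. By (2), $(N,\eta)\approx\prod_V(N_0,\eta_i)\approx t_U$, where $U$ is the image of $V$ in $\beta P$.
\end{proof}

\begin{proposition}\label{prop:urysohn}
If $O$ is an open class of points of $Y$ and $t\in O$, then some continuous predicate on $Y$ is $0$ at $t$ and $1$ outside $O$.
\end{proposition}

\begin{proof}
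Preorder $\beta P$ by $t_U\le t_V$. By items (3) and (4) of Lemma \ref{lem:order}, the graph is closed under ultralimits, hence closed. The set $A=\{U:t\le t_U\}$ is upward closed, and it is closed by (5). The set $B=\{U:t_U\notin O\}$ is downward closed and disjoint from $A$. It is closed: if $t_{\lim_W U_j}\in O$, then (4) and (1) show that $t_{U_j}\in O$ for most $j$.

Let $f$ be given by Nachbin's theorem, and put $R(s)=f(U)$ whenever $s\approx t_U$. This is well defined and order-reversing. If $s_j\approx t_{U_j}$, then (3) and (4) give
\[
R\Big(\prod_W s_j\Big)=f(\lim_W U_j)=\lim_W R(s_j).
\]
So $R$ is the required predicate.
\end{proof}

\subsection*{The Main Theorem}

\begin{theorem}[Strong Conceptual Completeness]\label{thm:main}
Let $\K$ be a class of metric structures closed under ultraproducts, with all homomorphisms as morphisms.
\begin{enumerate}
\item Every ultrafunctor $X:\K\to\Met$ is isomorphic to an imaginary $X_\rho$. One may arrange that $X_\rho(M)$ is simply $\{a:\rho(a,a)=0\}$ modulo $\rho$, with no completion.
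\item A predicate on an imaginary is continuous if and only if it is definable.
\item A family of maps between imaginaries is a morphism if and only if it is definable.
\end{enumerate}
Thus $\rho\mapsto X_\rho$ is an equivalence between the category of imaginaries with definable maps and the category of ultrafunctors.
\end{theorem}

\begin{proof}
(1) Fix $n\ge0$ and let $\varepsilon=2^{-n-1}$. By Propositions \ref{prop:chart} and \ref{prop:urysohn}, for each point $(M,\xi)$ there are a sort $S$ and a continuous predicate $R$ on $S\times X$ such that $R(a,\xi)=0$ for some $a\in S(M)$, and such that throughout $\K$
\begin{equation}\label{eq:small}
R(b,\eta)<1\ \text{ and }\ R(b,\eta')<1\quad\Longrightarrow\quad d(\eta,\eta')\le\varepsilon.
\end{equation}
The predicate $H(\eta)=\inf_b R(b,\eta)$ on $X$ is continuous. So $U\mapsto H(t_U)=\lim_U H(p)$ is a continuous function on $\beta P$, where $P$ is now formed for $Y=X$. By compactness and Lemma \ref{lem:order}(5), there are finitely many such predicates $R_1,\dots,R_k$, on sorts $S^1,\dots,S^k$, such that every point $(N,\eta)$ has $R_j(b,\eta)<1/2$ for some $j$ and $b$.

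Put $S_n=\two^k\times S^1\times\dots\times S^k$. Let $\chi_j(z)$ be the positive formula which is $0$ at the $j$th unit vector of $\two^k$ and $1$ elsewhere, and define
\[
G_n\big((z,b^1,\dots,b^k),\eta\big)=\min_j\max\{\chi_j(z),\ 2R_j(b^j,\eta)\dm1\}.
\]
This is a continuous predicate on $S_n\times X$. For every $\eta$ it vanishes at some element of $S_n$. It also satisfies \eqref{eq:small}, because at most one $\chi_j(z)$ is less than $1$.

Now let $n$ vary. On $S=\prod_n S_n$ put
\[
G(b,\eta)=\sup_n2^{-n}G_n(b_n,\eta).
\]
This is a uniform limit of continuous predicates, and for every $\eta$ it vanishes at some $b$. Let $m=\max\{G(b,\eta),G(b,\eta')\}$. Whenever $m<2^{-n}$ we have $d(\eta,\eta')\le2^{-n-1}$, and it follows that $d(\eta,\eta')\le m$. Therefore
\[
F(b,\eta)=\inf_\zeta\min\{1,\ G(b,\zeta)+d(\zeta,\eta)\}
\]
is a continuous predicate satisfying \eqref{eq:coding}. Corollary \ref{cor:criterion} gives an imaginary isomorphic to $X$. Each $\eta$ has some $b$ with $F(b,\eta)=0$, so it is represented by a constant sequence.

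(2) A continuous predicate $R$ obeys a modulus. Otherwise an ultraproduct of counterexamples would give two values of $R$ at one point. Then $R^\flat$ is continuous, hence definable by Lemma \ref{lem:pres}, and it represents $R$.

Conversely, let a definable predicate $\varphi$ represent $R$. If $(a_n)$ represents $\xi$ and $h$ is a homomorphism, then $(ha_n)$ represents $X_\rho(h)\xi$, so $R$ does not increase along $h$. Given points $(N_i,\eta_i)$, choose $b^i_n$ with $\rho(b^i_n,\eta_i)$ and $|\varphi(b^i_n)-R(\eta_i)|$ both less than $2^{-n}$. The elements $[b^i_n]$ represent $\sigma_U^{-1}[\eta_i]$, and by \L o\'s's theorem the value of $R$ there is $\lim_U R(\eta_i)$.

(3) If $f$ is a morphism, then $d(f\xi,\eta)$ is continuous, since homomorphisms act by $1$-Lipschitz maps and $\sigma_U$ is isometric. If $d(f\xi,\eta)$ is continuous, its semicontinuity at $\eta=f\xi$ says that $f$ is a morphism. Now apply (2).
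\end{proof}

\subsection*{Elementary Maps and Interpretations}

Recall that $T^\eq$ is obtained from $T$ by adding countable products, canonical parameters and definable sets as sorts \cite[Section 7]{AH}. We allow uniform limits of formulas in this construction, and we allow definable sets to be empty.

\begin{corollary}\label{cor:eq}
For a metric theory $T$, the ultrafunctors $\Mod(T)\to\Met$ are, up to isomorphism, the definable sets of $T^\eq$. Their continuous predicates and morphisms are those definable in $T^\eq$.
\end{corollary}

\begin{proof}
The expansion of a model to $T^\eq$ is functorial and commutes with ultraproducts, which gives one direction. For the other, let $\rho$ be an imaginary on $S$, and let $C$ be the sort of canonical parameters of $\rho$. Thus $C(M)$ is the closure, in the supremum norm, of the functions $\rho(\cdot,a)$ on $S(M)$.

We have $\|\rho(\cdot,a)-\rho(\cdot,\xi)\|\le\rho(a,\xi)$ and $\|\rho(\cdot,\xi)-\rho(\cdot,\xi')\|=d(\xi,\xi')$. So $\xi\mapsto\rho(\cdot,\xi)$ embeds $X_\rho$ isometrically in $C$, and by \eqref{eq:lift} this embedding is a morphism. By \eqref{eq:exist}, the distance from $c\in C(M)$ to its image is
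\[
\inf_a\min\{1,\ \|c-\rho(\cdot,a)\|+\rho(a,a)\},
\]
so the image is a definable set. Finally, \eqref{eq:flat} expresses a continuous predicate $R$ as $\inf_a\min\{1,R^\flat(a)+\omega(\rho(a,\xi))\}$, which is definable in $T^\eq$. Morphisms are handled by $d(f\xi,\eta)$.
\end{proof}

Let $\K'$ be a class of $\Ell'$-structures closed under ultraproducts and isomorphism, and assume that $\K$ is also closed under isomorphism. An \emph{ultrafunctor} $\K\to\K'$ is defined as in Definition \ref{def:ultra}, each $\sigma_U$ being an isomorphism of structures. An \emph{interpretation} $I$ of $\K'$ in $\K$ assigns imaginaries to the basic sorts of $\Ell'$, and definable predicates and maps to its symbols, so that each $M\in\K$ yields a structure $I^*M\in\K'$.

\begin{corollary}[Duality and Conceptual Completeness]\label{cor:duality}\mbox{}
\begin{enumerate}
\item The ultrafunctors $\K\to\K'$ are, up to isomorphism, the functors $I^*$. The natural transformations between them which commute with the maps $\sigma_U$ are the definable homomorphisms.
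\item If $I^*$ is an equivalence of categories, then there is an interpretation $J$ of $\K$ in $\K'$ such that $I^*J^*$ and $J^*I^*$ are definably isomorphic to the identity functors.
\end{enumerate}
\end{corollary}

\begin{proof}
For an ultrafunctor $\K\to\K'$, each basic sort gives an ultrafunctor to $\Met$, each relation symbol a continuous predicate, and each function symbol a morphism. Conversely, such data make up an ultrafunctor. So (1) follows from Theorem \ref{thm:main}.

For (2), write $\Gamma=I^*$, and choose a quasi-inverse $\Lambda$ with an isomorphism $\epsilon:\Gamma\Lambda\to\mathrm{id}$. Since $\Gamma$ is full and faithful, there are unique isomorphisms $\sigma^\Lambda_U:\Lambda\prod_U N_i\to\prod_U\Lambda N_i$ with
\[
\sigma_U^\Gamma\circ\Gamma(\sigma_U^\Lambda)=\Big(\prod_U\epsilon_{N_i}\Big)^{-1}\circ\epsilon_{\prod_U N_i}.
\]
The right side is natural and satisfies (U1)--(U3), as does $\sigma^\Gamma$. Faithfulness gives the same for $\sigma^\Lambda$. By construction $\epsilon$ commutes with the comparison maps. Faithfulness shows that so does the isomorphism $\mathrm{id}\to\Lambda\Gamma$ whose image under $\Gamma$ is $\epsilon_\Gamma^{-1}$. Now apply (1).
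\end{proof}

For $\K=\Mod(T')$ and $\K'=\Mod(T)$, part (2) and Corollary \ref{cor:eq} give the conceptual completeness theorem of \cite{AH}.

\section{The Role of Iterated Ultraproducts}

One might hope that any functor which commutes naturally with ultraproducts is definable. Han \cite{Han} showed that, for classical $\aleph_0$-categorical theories, compatibility with diagonal maps suffices, and that it does not suffice in general. The following example, in the same spirit, shows that even compatibility with all reindexing maps is not enough.

\begin{theorem}\label{thm:example}
There are a complete countable classical theory $T$ and a functor $X:\Mod(T)\to\Met$, with natural surjective isometries $\sigma_U$ satisfying \textup{(U1)} and \textup{(U2)}, such that $X$ is not isomorphic, even as a functor, to an imaginary.
\end{theorem}

\begin{proof}
Let $M_0$ consist of $(\Nat,<)$, a second sort $\Nat\times\{0,1\}$, and the projection $\pi$ from the second sort to the first. Let $T$ be its theory. We identify $\Nat$ with the standard elements of each model. For $A\subseteq\Nat$, put
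\[
X_A(M)=\{(y,m):m<\pi y\ \text{ or }\ m=\pi y\in A\},
\]
with the discrete metric and the evident action of elementary maps.

Inside $N=\prod_U M_i$, the set $\prod_U X_A(M_i)$ has the same description as $X_A(N)$, with $A$ replaced by $A^U=\{[n_i]:n_i\in A\}$. The standard elements of $A^U$ are those of $A$. Define
\[
\sigma_U(y,m)=
\begin{cases}
(y,m+1)&\text{if $\pi y\in A^U\setminus A$ and $\pi y-m$ is standard},\\
(y,m)&\text{otherwise}.
\end{cases}
\]
This is a bijection from $X_A(N)$ to $\prod_U X_A(M_i)$, and it is the identity for a one-point index set. Reindexing maps and ultraproducts of elementary maps preserve and reflect the condition in the first case. So $\sigma$ is natural and satisfies (U2).

The automorphism of $M_0$ exchanging $(n,0)$ and $(n,1)$ moves $2n+2$ elements of $X_A(M_0)$ if $n\in A$, and $2n$ elements otherwise. Hence the $2^{\aleph_0}$ functors $X_A$ are pairwise non-isomorphic. An imaginary isomorphic to some $X_A$ has the discrete metric, so it is a set-valued ultrafunctor. By Makkai's theorem in Lurie's form \cite[Section 2.3]{Lurie}, every such functor is isomorphic to a classical imaginary of $T$. There are only countably many of these, so all but countably many $X_A$ are as required.
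\end{proof}

\section{Conceptual completeness: Borel version}\label{sec:borel}

We now drop ultraproducts altogether and keep only separable structures and isomorphisms. In this section $\Ell$ is countable and one-sorted. Formulas belong to $\Ell_{\omega_1\omega}$ as in \cite{BDNT}: all continuous connectives and both quantifiers are allowed, as are countable suprema and infima of formulas with a common modulus. Replacing $\varphi(x)$ by $\inf_y\min\{1,\varphi(y)+\omega(d(x,y))\}$ imposes the modulus $\omega$ syntactically and changes nothing where $\varphi$ obeys $\omega$. So only actual moduli matter, and uniform limits of formulas are formulas. Tuples carry the maximum metric.

\subsection*{Codes and Vaught Transforms}

The \emph{code} $p(e)$ of a dense sequence $e$ in a structure is the list of values of atomic formulas at tuples from $e$. The codes form a standard Borel space. A code $p$ determines a structure $M_p$ with a dense sequence $c^p$, and the value of a formula at given terms of $c^p$ is a Borel function of $p$. An isomorphism $f:M_p\to M_q$ is coded by $p$, $q$ and the numbers $d(fc^p_i,c^q_j)$.

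Fix an isomorphism-invariant Borel set $\K$ of codes. A \emph{Borel functor} $X$ on $\K$ assigns to each $p$ the code of a complete metric space $X(p)$ with a dense sequence $\xi^p$, and to each isomorphism a surjective isometry. We require both assignments to be functorial and Borel in the codes.

For separable $M$, the dense sequences are comeagre in $M^\Nat$. We write $\esup_e$ for the supremum over $M^\Nat$ modulo meagre sets. For $a\in M^k$ with $k\ge1$, put
\[
w(e,a)=k\max_{i<k}d(e_i,a_i).
\]
The sets $\{e':w(e',e|_k)<1\}$ form a neighbourhood basis at $e$. For a Borel function $V$ from codes to $[0,1]$, abbreviate $V(p(e))$ to $V(e)$ and put
\[
V^k(a)=\esup_e\big(V(e)\dm w(e,a)\big).
\]
This is $k$-Lipschitz in $a$. The next lemma is a form of the L\'opez-Escobar theorem of \cite{BDNT,CL}. We include the proof because we need this normalization.

\begin{lemma}\label{lem:vaught}\mbox{}
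\begin{enumerate}
\item Each $V^k$ is defined by a formula in all separable structures.
\item Let $Q(p,a)\in[0,1]$, for $p\in\K$ and $a\in M_p^k$, be invariant under isomorphism, obey a modulus in $a$, and be Borel in $p$ at $a=c^p|_k$. Then $Q$ is defined on $\K$ by a formula.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $V$ is the value of a finitary quantifier-free formula, then $V(e)$ is continuous, so $\esup$ is an ordinary supremum. The transform commutes with countable suprema. For $W=1-V$ we claim that
\[
W^k(a)=\sup_{m\ge k}\ \sup_{b\in M^m}\big((1-V^m(b))\dm w(b,a)\big).
\]
Given $b$ and $\delta>0$, a generic $e$ with $w(e,b)<\delta$ has $V(e)\le V^m(b)+\delta$ and $w(e,a)\le w(b,a)+\delta$. This gives $\ge$.

Conversely, suppose $W^k(a)>r\ge0$. Then $W(e)-w(e,a)>r$ on a comeagre subset of a non-empty open set $O$. Take $e^0$ in that subset, and $b=e^0|_m$ with $m\ge k$ so large that $w(e,b)<1$ implies $e\in O$. Then $1-r-w(b,a)>0$. For generic $e$ with $w(e,b)<1$,
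\[
V(e)<1-r-w(e,a)\le1-r-w(b,a)+w(e,b).
\]
For $w(e,b)\ge1$ we have $V(e)\dm w(e,b)=0$. Hence $V^m(b)\le1-r-w(b,a)$, and the right side of the claim is at least $r$.

The functions $V$ satisfying (1) thus include the quantifier-free ones and are closed under $1-V$ and countable suprema. They therefore include the constants, the indicators of all Borel sets, and finally all Borel functions.

(2) Put $V(p)=Q(p,c^p|_k)$ on $\K$, and $V=0$ elsewhere. On $\K$, invariance gives $V(e)=Q(e|_k)$. The modulus of $Q$ shows that $V^m(b)-Q(b|_k)\to0$ uniformly as $m\to\infty$. So $Q$ is the uniform limit of the formulas $\sup_{b_k,\dots,b_{m-1}}V^m(b)$.
\end{proof}

\subsection*{Definability of Borel Functors}

\begin{theorem}\label{thm:borel}
Let $X$ be a Borel functor on $\K$. There are formulas of $\Ell_{\omega_1\omega}$ defining a gauge $\rho$ on a countable disjoint union $G(M_p)$ of finite powers of $M_p$, and surjective isometries $X(p)\to\widehat{G(M_p)}$ natural in $p\in\K$. These isometries are Borel, in the sense that $\rho(a,\xi^p_j)$ is Borel in $p$ for each $j$ and each tuple $a$ of given terms of $c^p$.

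Moreover, every invariant predicate on a finite product of Borel functors which obeys a modulus, and is Borel on the dense sequences, is represented by formulas.
\end{theorem}

\begin{proof}
A dense sequence $e$ in $M_p$ gives an isomorphism $f_e:M_{p(e)}\to M_p$ sending $c^{p(e)}$ to $e$. Put $\xi_n(e)=X(f_e)\xi_n^{p(e)}$. For each $e$ these points are dense in $X(p)$. Let $G(M_p)=\coprod_{n\ge0,\,k\ge1}M_p^k$, and on the summand indexed by $(n,k)$ define
\[
F(a,\eta)=\esup_e\big(d(\xi_n(e),\eta)\dm w(e,a)\big).
\]

We first check measurability. The number $d(\xi_n(e),\xi^p_j)$ is a Borel function of the code of $f_e$. That code is part of the code of $e$ in the expansion of $M_p$ by constants for $c^p$. Lemma \ref{lem:vaught}(1), in the expanded language, shows that $F(a,\xi^p_j)$ is Borel in $p$ for tuples $a$ from $c^p$. Also $F$ is invariant under isomorphisms $g$, because $p(ge)=p(e)$ and $f_{ge}=gf_e$.

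Next, $F$ is a coding. It is $1$-Lipschitz in $\eta$. A generic $e$ with $w(e,a)<\delta$ satisfies $d(\xi_n(e),\eta)\le F(a,\eta)+\delta$, and likewise for $\eta'$. Hence $d(\eta,\eta')\le F(a,\eta)+F(a,\eta')$. Given $\eta$ and $\varepsilon>0$, every dense sequence $e$ has $d(\xi_n(e),\eta)<\varepsilon$ for some $n$. By the Baire category theorem, one $n$ works on a comeagre subset of some set $\{e:w(e,a)<1\}$. For this $n$ and $a$ we get $F(a,\eta)\le\varepsilon$.

Lemma \ref{lem:coding} now gives a gauge $\rho$ and isometries under which $F(a,\eta)=\rho(a,\eta)$. They are natural because $F$ is invariant. On each pair of summands $\rho$ is invariant and Lipschitz. It is Borel in $p$, since the infimum defining it may be taken over $\xi^p$. By Lemma \ref{lem:vaught}(2) it is given by formulas.

For a predicate $R$ as in the statement, the function $R^\flat$ for the product gauge is invariant and Borel, and it obeys a modulus on each summand. It is therefore given by formulas, and it represents $R$ by \eqref{eq:flat}.
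\end{proof}

Apply the last assertion to relation symbols and to the predicates $d(f\xi,\eta)$. It follows that every Borel functor from $\K$ to the separable structures of a countable one-sorted language is induced, up to Borel natural isomorphism, by an $\Ell_{\omega_1\omega}$-interpretation. Likewise, every Borel natural isomorphism between two such functors is definable.

\end{document}
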